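\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\wn}{\widehat{\mathfrak{n}}}
\newcommand{\wI}{\widehat{I}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\br}{\mathsf{b}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Periodicity of affine standard Lyndon words]
      {Periodicity of affine standard Lyndon words via a change of alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

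\begin{abstract}
In this note, we give a short proof of the Elkins--Tsymbaliuk periodicity theorems for chains of affine
standard Lyndon words, together with the sharp bounds on the periods. After a change of alphabet, advancing
by one period becomes an order-preserving substitution of letters. A similar argument proves the connectivity
conjecture, on which the original treatment of increasing chains relied.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Summary}
\

Lalonde and Ram~\cite{LR} showed that a Lie algebra with a finite ordered set of generators has a basis indexed
by standard Lyndon words. For the positive part of a simple Lie algebra there is one such word for each positive
root, and the resulting order on the roots is convex~\cite{R,L}.

For an untwisted affine Lie algebra there is one word $\SL(\alpha)$ for each positive real root~$\alpha$, and there
are several for each multiple of~$\delta$. Avdieiev and Tsymbaliuk~\cite{AT} computed these words in type~$A$.
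Elkins and Tsymbaliuk proved in~\cite{ET1} that in all types every \emph{chain}
$\SL(\alpha),\SL(\alpha+\delta),\SL(\alpha+2\delta),\ldots$ is monotone, and in~\cite{ET2} that it is periodic.
From an explicit point on, the words of a decreasing, respectively increasing, chain have the form
\begin{equation}\label{eq:patterns}
  z^{p_1}w_1\cdots z^{p_s}w_s, \qquad \text{respectively} \qquad yz^{p_1}w_1\cdots yz^{p_c}w_c,
\end{equation}
where $\deg z=\delta$ and the exponents differ by at most one. Moving $s$, respectively $c$, steps along the chain
raises every exponent by one. For increasing chains, the argument of~\cite{ET2} uses the connectivity conjecture
\cite[Conjecture~4.27]{ET2}. It is proved there when the smallest letter occurs once in~$\delta$, and checked
by computer in the exceptional types and in rank at most~$6$.

We reprove both periodicity theorems, \cite[Theorems~5.24 and~6.32]{ET2}, as Theorems~\ref{thm:dec}
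and~\ref{thm:inc}, with the same starting points and the same statements on factorizations. The conjecture is
proved in Theorem~\ref{thm:conn}, so both theorems hold for all types and all orders. The sharp bounds on the
periods are recovered, without a computer, in Corollaries~\ref{cor:dec-bound} and~\ref{cor:inc-bound}.

The proof reads the words~\eqref{eq:patterns} over a new alphabet, in which each power of $z$ is part of a
single letter. Two elementary observations then do the work.
\begin{itemize}[leftmargin=0.6cm]
\item
The word of a sum of roots is at least the smallest word of a summand (Lemma~\ref{lem:sum}). If two exponents
differed by two, then moving one $\delta$ between the two letters would violate this inequality.
\item
An order-preserving substitution of letters preserves lower bounds for standard Lyndon words
(Lemma~\ref{lem:subst}). Applying this to the shift of exponents and to its inverse gives the periodicity.
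\end{itemize}
No result of~\cite{AT,ET1,ET2} is assumed. We only use classical facts on Lyndon words and finite root systems,
and the basic results of~\cite{LR}.

Several ingredients come from earlier work. The statements of Section~\ref{sec:convex} and the flag
$\CS_\bullet$ are essentially those of~\cite{ET1}. Our proof of convexity is a Lie algebra counterpart of the
shuffle and coideal arguments for quantum groups~\cite{R,L,A}. The polarization and its properties, the
invariants that appear in the theorems, and the recursion that defines $y$ are due to~\cite{ET2}, and we point out
where an argument is borrowed as well. The model for our approach is the theory of standard Lyndon loop words
\cite{NT,KKMT}, where the letters carry exponents from the outset and periodicity comes from shifting them.
Our changes of alphabet are instances of Lazard elimination, see~\cite{Re}.

\subsection{Outline}
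\

\noindent$\bullet$
In Section~\ref{sec:setup}, we fix the notation and prove the two observations above.

\noindent$\bullet$
In Section~\ref{sec:convex}, we derive convexity and monotonicity from the Jacobi identity.

\noindent$\bullet$
In Section~\ref{sec:chains}, we study the polarization and prove the connectivity conjecture.

\noindent$\bullet$
In Sections~\ref{sec:dec} and~\ref{sec:inc}, we treat decreasing and increasing chains, respectively.


\section{Setup and Basic Properties}\label{sec:setup}

This section collects the classical facts that we use and draws a few consequences.

\subsection{Lyndon words}
\

Words over a totally ordered alphabet are compared lexicographically, a proper prefix being smaller than the word.
Subwords are always contiguous. We write $w\ll w'$ if $w<w'$ and $w$ is not a prefix of $w'$. This relation
survives appending arbitrary words to the two sides, and it follows from $w<w'$ when $|w'|\le |w|$.
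A nonempty word is \textbf{Lyndon} if it is smaller than all its nonempty proper suffixes.
The following facts can be found in~\cite[Chapter~5]{Lo} and~\cite{D,M}.
\begin{enumerate}[label=(L\arabic*),leftmargin=1cm]
\item
If $u<v$ are Lyndon, then so is $uv$. In particular, $u<uv<v<vu$.
\item
A Lyndon word $\ell$ with $|\ell|>1$ has factorizations $\ell=\ell^{ls}\ell^{rs}$ (\textbf{standard}) and
$\ell=\ell^l\ell^r$ (\textbf{costandard}) into Lyndon words. Here $\ell^{ls}$ is the longest proper Lyndon prefix,
and $\ell^r$ is the longest proper Lyndon suffix, which is also the smallest nonempty proper suffix.
\item
A nonempty word $w$ has a unique \textbf{canonical factorization} $w=v_1\cdots v_N$ into Lyndon words
$v_1\ge\dots\ge v_N$. A Lyndon word larger than $v_1$ is larger than $w$.
\item
If $e_0<e$ are letters and $fe_0$ is a prefix of a Lyndon word, then $fe$ is Lyndon.
\end{enumerate}

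\begin{lemma}\label{lem:words}
(a) If $v,\ell$ are Lyndon, $|v|<|\ell|$ and $v>\ell^{ls}$, then $v>\ell$.

\noindent
(b) If $u$ and $uw$ are Lyndon and $w=v_1\cdots v_N$ is the canonical factorization, then all the words
$uv_1\cdots v_r$ are Lyndon.
\end{lemma}

\begin{proof}
(a) The word $v$ is not a prefix of $\ell$, by the maximality of $\ell^{ls}$. So if $v<\ell$, then $v=fe_0\cdots$ and
$\ell=fe\cdots$ with $e_0<e$. By (L4), $fe$ is a proper Lyndon prefix of $\ell$ larger than $\ell^{ls}$, which is absurd.

(b) Use induction, (L1) and the inequalities $uv_1\cdots v_{r-1}<uw<v_N\le v_r$.
\end{proof}

\subsection{Changes of alphabet}\label{ssec:codes}
\

Let $X^*$ denote the set of products of elements of $X$. A set $X$ of Lyndon words is an \textbf{ordered code} if
$x\xi<x'$ for all $x<x'$ in $X$ and all $\xi\in X^*$. This holds, for example, if $X$ is \emph{prefix-free}, that is,
no element is a prefix of another. Elements of $X^*$ then factor uniquely into \emph{$X$-letters}, and they compare
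exactly as they do as words over the alphabet $X$.

It follows that \emph{a word of $X^*$ is Lyndon if and only if it is Lyndon over $X$}. One direction is clear, and the
other follows by induction from (L2) over $X$ and (L1). In particular, the first $X$-letter of a Lyndon word is a
smallest one, and a word whose first $X$-letter is strictly smaller than the others is Lyndon.

\subsection{Finite root systems}
\

Let $\fg$ be a complex simple Lie algebra of rank $n$, with Cartan subalgebra $\fh$, root system $\Delta$, simple roots
$\{\alpha_e\}_{e\in I}$ and highest root $\theta$. We identify $\fh$ with $\fh^*$ by an invariant form.
The first two facts below are in \cite[Ch.~VI, \S1.6--1.7]{B}.
\begin{enumerate}[label=(R\arabic*),leftmargin=1cm]
\item
The support of a root is connected in the Dynkin diagram.
\item
Let $P$ be a subset of a finite root system $R$, closed under those sums that are roots, with $P\cup -P=R$.
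Then $P$ is the union of a positive system and of all roots spanned by some subset of its simple roots.
\item
Fix a positive system, and grade the roots by the sum of their coefficients on a set $K$ of nodes. Then a root of
grade at least $2$ is a sum of two roots of grade at least $1$.
\end{enumerate}
For (R3), the subalgebra generated by the root vectors of grade $1$ is normalized by the positive root vectors of
grade $0$. Adding the latter gives a subalgebra containing all simple root vectors, hence all positive ones.

\subsection{Affine standard Lyndon words}
\

Grade $\fg[t,t^{-1}]=\wn^-\oplus\fh\oplus\wn^+$ by placing $\fg_at^k$ in the \emph{real} degree $a+k\delta$ and
$\fh t^k$ in the \emph{imaginary} degree $k\delta$. The subalgebra $\wn^+$ is generated by root vectors $E_e$ of
degrees $\alpha_e$, where $e\in\wI=I\sqcup\{0\}$ and $\alpha_0=\delta-\theta$. Fix any order on $\wI$. For a word $w$
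over $\wI$, let $E_w\in U(\wn^+)$ be the corresponding product of generators, and $\deg w$ its degree. We write
$|\alpha|$ for the height of a degree $\alpha=a+k\delta$ and $\bar\alpha=a$ for its \emph{finite part}, and we set
$\bar w=\ol{\deg w}$.

Let $U_{>w}$ be the span of all $E_v$ with $v>w$ and $\deg v=\deg w$. The word $w$ is \textbf{standard} if
$E_w\notin U_{>w}$, and $\SL$ denotes the set of standard Lyndon words. For Lyndon words put $\br[e]=E_e$ and
$\br[\ell]=[\br[\ell^l],\br[\ell^r]]$, so that $\br[\ell]\in E_\ell+U_{>\ell}$ by~\cite[\S5.3]{Lo}.
By~\cite[\S2]{LR}, subwords of standard words are standard, and $\{\br[\ell]\}_{\ell\in\SL}$ is a basis of $\wn^+$.
Thus $\SL$ has one word $\SL(\alpha)$ in each positive real degree $\alpha$, and it has $n$ words
\[
  z_1>z_2>\dots>z_n
\]
of degree $\delta$. A word of $\SL$ is called real or imaginary according to its degree.

For a homogeneous $0\ne x\in\wn^+$, let $\nu(x)$ be the smallest word that occurs in the expansion of $x$ in this
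basis. Equivalently, $\nu(x)$ is the largest word $w$ such that $x\in\mathbb{C}E_w+U_{>w}$.

\begin{lemma}\label{lem:bracket}
Let $\nu(x)=u\le v=\nu(x')$. If $[x,x']\ne0$, then $\nu([x,x'])\ge uv$. If $uv\in\SL$, then $[x,x']\ne0$ and
$\nu([x,x'])=uv$.
\end{lemma}

\begin{proof}
Since $uv\le vu$, we have $[x,x']\in\lambda E_{uv}+U_{>uv}$, where $\lambda\ne0$ if $u<v$.
\end{proof}

Call a word $w$ \textbf{admissible} if $\deg w$ is a real root and $w\le\SL(\deg w)$. As
$[\fg_a,\fg_b]\ne0$ whenever $a,b,a+b\in\Delta$, Lemma~\ref{lem:bracket} has the following consequence.
\begin{equation}\label{eq:adm}
\begin{split}
  &\text{If $w,w'$ are admissible, $ww'\le w'w$ and $\deg(ww')$ is a real root,}\\
  &\text{then $ww'$ is admissible.}
\end{split}
\end{equation}

\subsection{Sums and substitutions}
\

A family of positive real roots is \textbf{pointed} if no nonempty subfamily sums to a multiple of $\delta$.
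This holds if the total height is less than $|\delta|$, and also if all the finite parts lie in one positive
system of $\Delta$.

\begin{lemma}\label{lem:sum}
If a root $\alpha$ is the sum of a pointed family $\gamma_1,\dots,\gamma_N$, then $\SL(\alpha)\ge\min_r\SL(\gamma_r)$.
\end{lemma}

\begin{proof}
Let $N>1$. Since $\bar\alpha\ne0$, we have $(\bar\alpha,\bar\gamma_r)>0$ for some $r$. Also
$\bar\alpha\ne\bar\gamma_r$, as the family is pointed. So $\alpha-\gamma_r$ is a positive real root, and we conclude
by induction and Lemma~\ref{lem:bracket}.
\end{proof}

\begin{lemma}\label{lem:subst}
Let $X$ be an ordered code, and let $\ell=x_1\cdots x_N\in\SL$ have $X$-letters whose degrees form a pointed family.
Let $\sigma\colon\{x_1,\dots,x_N\}\to X$ be strictly increasing, and suppose that each $\sigma(x_r)$ is admissible with
finite part $\bar x_r$. Then $\sigma(\ell):=\sigma(x_1)\cdots\sigma(x_N)$ is admissible.
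\end{lemma}

\begin{proof}
If $N>1$, then $\ell=uv$ for Lyndon words $u,v\in X^*$. They are standard, so $\sigma(u)$ and $\sigma(v)$ are admissible
by induction. As $uv<vu$ implies $\sigma(u)\sigma(v)<\sigma(v)\sigma(u)$, we may apply~\eqref{eq:adm}.
\end{proof}


\section{Convexity and Monotonicity}\label{sec:convex}

In this section, we give direct proofs of the two properties from~\cite{ET1} that we need.

\subsection{Convexity}
\

The invariant form $(xt^k,x't^l)=\delta_{k,-l}(x,x')$ pairs opposite degrees of $\fg[t,t^{-1}]$ perfectly. For a
homogeneous $0\ne f\in\wn^-$, let $\nu^*(f)$ be the largest $\ell\in\SL$ with $(\br[\ell],f)\ne0$. Then $(x,f)\ne0$
implies $\nu(x)\le\nu^*(f)$.

\begin{proposition}\label{prop:convex}
If $f,f'\in\wn^-$ are homogeneous and $[f,f']\ne0$, then $\nu^*([f,f'])<\max\{\nu^*(f),\nu^*(f')\}$.
\end{proposition}

\begin{proof}
We use induction on the length of $\ell=\nu^*([f,f'])$. Suppose that $\nu^*(f),\nu^*(f')\le\ell$. Let $\ell=uv$ be the
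costandard factorization, and put $x=\br[u]$, $x'=\br[v]$. Invariance and the Jacobi identity give
\[
  0\ne([x,x'],[f,f'])=([x,f],[x',f'])-([x,f'],[x',f]).
\]
After possibly exchanging $f$ and $f'$, we have $(g,g')\ne0$ for $g=[x,f]$ and $g'=[x',f']$. So $g$ and $g'$ have
opposite degrees, and each of the three possibilities is contradictory.
\begin{itemize}[leftmargin=0.6cm]
\item
Let $g,g'\in\fh$. Then $g'\ne0$ forces $(x',f')\ne0$, so $\nu^*(f')\ge v>\ell$.
\item
Let $g\in\wn^-$ and $w=\nu^*(g)$. As $(x',[f',g])\ne0$, induction gives $\max\{\nu^*(f'),w\}>v$. Hence $w>v$.
As $([\br[w],x],f)=(\br[w],g)\ne0$, Lemma~\ref{lem:bracket} yields $\nu^*(f)\ge uw>\ell$.
\item
Let $g'\in\wn^-$ and $w=\nu^*(g')$. As $(x,[f,g'])\ne0$, induction gives $\max\{\nu^*(f),w\}>u$. Both words are shorter
than $u$, so the maximum exceeds $uv$. Hence $w>\ell$. As $([\br[w],x'],f')\ne0$, Lemma~\ref{lem:bracket} yields
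$\nu^*(f')>\min\{w,v\}>\ell$. \qedhere
\end{itemize}
\end{proof}

Together with Lemma~\ref{lem:bracket}, this shows that positive real roots $\alpha,\beta,\alpha+\beta$ satisfy
\begin{equation}\label{eq:convex}
  \min\{\SL(\alpha),\SL(\beta)\}<\SL(\alpha+\beta)<\max\{\SL(\alpha),\SL(\beta)\}.
\end{equation}

\subsection{Monotonicity}
\

For $a\in\Delta$, let $a^\circ$ be the lowest positive root with finite part $a$, so that $a^\circ+(-a)^\circ=\delta$.
The \textbf{chain} of $a$ consists of the roots $a^\circ+k\delta$ with $k\ge0$, or of their words. Put
\[
  m(a)=\nu(at),\qquad M(a)=\nu^*(at^{-1}).
\]
These words of degree $\delta$ are unchanged by $a\mapsto-a$, and $m(a)\le M(a)$ since $(a,a)\ne0$. Note that $M(a)$ is
the largest $z_j$ with $[\br[z_j],\fg_a]\ne0$.

\begin{proposition}\label{prop:mono}
Of the chains of $a$ and $-a$, one is strictly increasing with all words smaller than $m(a)$, and the other is strictly
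decreasing with all words larger than $M(a)$.
\end{proposition}

\begin{proof}
We may assume $\SL(a^\circ)<\SL((-a)^\circ)$. Since $[\fg_a,\fg_{-a}]=\mathbb{C}a$, Lemma~\ref{lem:bracket} gives
$\SL(a^\circ)<m(a)$ and Proposition~\ref{prop:convex} gives $M(a)<\SL((-a)^\circ)$. The claim then follows by induction from
\[
  \min\{\SL(\alpha),M(a)\}<\SL(\alpha+\delta)<\max\{\SL(\alpha),m(a)\}\qquad\text{for }\bar\alpha=\pm a.
\]
The first inequality is Lemma~\ref{lem:bracket}. For the second, take the basis of $\fh t^{-1}$ dual to
$\{\br[z_j]\}$, and let $f$ be its element that corresponds to $m(a)$. Then $\nu^*(f)=m(a)$ and $(at,f)\ne0$. Hence
$[f,\fg_{\pm a}]\ne0$, and Proposition~\ref{prop:convex} applies.
\end{proof}

We call a root $a\in\Delta$, and the words of its chain, \textbf{increasing} or \textbf{decreasing} accordingly.


\section{Chains}\label{sec:chains}

In this section, we locate the chains relative to $z_1,\dots,z_n$ and prove connectivity. The statements that precede
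Subsection~\ref{ssec:conn} are versions of results in~\cite[\S4]{ET2}.

\subsection{Polarization}
\

Define $\CS_i\subset\fh$ by $\CS_it=\spn\{\br[z_1],\dots,\br[z_i]\}$. If $z_i=uv$ with $u,v$ Lyndon, then
$m(\bar u)=z_i$ by Lemma~\ref{lem:bracket}, and $u<z_i$ is increasing. In particular, the words
$z_1^{ls},\dots,z_i^{ls}$ are distinct and their finite parts span $\CS_i$. By Lemma~\ref{lem:words}(a) we cannot have
$z_{i+1}^{ls}>z_i^{ls}$, and a second use of that lemma gives
\begin{equation}\label{eq:interlace}
  z_{i+1}<z_i^{ls}<z_i.
\end{equation}

\begin{proposition}\label{prop:polar}
The increasing roots form a positive system of $\Delta$. Its simple roots can be numbered $\beta_1,\dots,\beta_n$ so that
$\CS_i=\spn\{\beta_1,\dots,\beta_i\}$ for all $i$.
\end{proposition}

\begin{proof}
By (R2), the first claim amounts to saying that three increasing roots cannot satisfy $a_1+a_2+a_3=0$. If they do, let
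$m(a_3)$ be the largest of the $m(a_r)$. Then~\eqref{eq:convex} gives $\SL(a_1^\circ+a_2^\circ)<m(a_3)$, although this word
lies in the decreasing chain of $-a_3$.

Fix $i<n$. Let $P$ be the set of $a\in\Delta\cap\CS_i$ such that all sufficiently long words in the chain of $a$ exceed
$z_{i+1}$. By~\eqref{eq:convex}, $P$ is closed under those sums that are roots. It contains all decreasing roots of
$\CS_i$, and by~\eqref{eq:interlace} it contains the finite parts of $z_1^{ls},\dots,z_i^{ls}$. So $P\cap-P$ spans $\CS_i$,
and (R2) gives $P=\Delta\cap\CS_i$. In other words,
\begin{equation}\label{eq:eventually}
  \SL(a^\circ+k\delta)>z_{i+1}\qquad\text{for $a\in\Delta\cap\CS_i$ and all large $k$.}
\end{equation}
Let such an $a$ be a sum of two increasing roots. If they were outside $\CS_i$, their chains would stay below $z_{i+1}$,
contrary to~\eqref{eq:convex} and~\eqref{eq:eventually}. So both lie in $\CS_i$, and therefore $\CS_i$ is spanned by simple roots.
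\end{proof}

From now on, nodes, supports and coefficients refer to $\beta_1,\dots,\beta_n$. We obtain
\begin{equation}\label{eq:mM}
  m(a)=z_{\max\supp a},\qquad M(a)=z_{\min\{j\,:\,(a,\beta_j)\ne0\}}.
\end{equation}

\begin{definition}
For a node $d$, let $\pi(d)\le d$ be the smallest $j$ with $(\beta_d,\beta_j)\ne0$. For $a\in\Delta$, put
$\mu(a)=\min\{\pi(d):d\in\supp a\}$. If $a$ is decreasing, let $s_a\ge1$ be the sum of the coefficients of $-a$ at the nodes
$d$ with $\pi(d)=\mu(a)$. If $a$ is increasing, let $c_a\ge1$ be its coefficient at the node $\max\supp a$.
\end{definition}

The words $m(a)$, $M(a)$, $z_{\mu(a)}$ are those indexed by $m_1$, $M_1$, $M_1'$ in~\cite{ET2}.

\begin{lemma}\label{lem:mu}
Let $a\in\Delta$ and $\mu=\mu(a)$.

\noindent
(a) If $a$ is decreasing, then all words of its chain exceed $z_\mu$. If moreover $s_a=1$, then $M(a)=z_\mu$.

\noindent
(b) If $v\in\SL$ is increasing or imaginary and $[\br[v],\fg_a]\ne0$, then $v\le z_\mu$.
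\end{lemma}

\begin{proof}
The simple roots in $\supp a$ are orthogonal to $\beta_1,\dots,\beta_{\mu-1}$.

(a) If $s_a=1$, exactly one of them is not orthogonal to $\beta_\mu$. So $M(a)=z_\mu$, and Proposition~\ref{prop:mono}
applies. If $s_a>1$, then (R3) writes $a$ as a sum of two decreasing roots with the same $\mu$. By induction
and~\eqref{eq:convex}, the long words of the chain exceed $z_\mu$, hence all of them do. (This is the argument of~\cite{ET2}.)

(b) Let $\fg'\subset\fg$ be the semisimple subalgebra with simple roots $\beta_1,\dots,\beta_{\mu-1}$. It commutes with
$\fg_a$, so it suffices to show that $v>z_\mu$ implies $\br[v]\in\fg'[t]$. This is clear if $\deg v=\delta$. If $v$ is
increasing, it follows from $m(\bar v)>v>z_\mu$.

Let $\deg v=k\delta$ with $k>1$. By Lemma~\ref{lem:bracket}, $x=[\br[v^{ls}],\br[v^{rs}]]$ is nonzero and $\nu(x)=v$. So the
two factors lie in opposite chains, and the smaller one $v^{ls}$ is increasing. Lemma~\ref{lem:words}(a) gives
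$v^{ls}>z_\mu$, whence $x\in\CS_{\mu-1}t^k$. By descending induction on the words of degree $k\delta$, we get
$\br[v]\in\CS_{\mu-1}t^k$.
\end{proof}

\begin{corollary}\label{cor:factors}
(a) If $u$ is increasing, $v$ is decreasing and $\bar u+\bar v\in\Delta$, then $u<v$.

\noindent
(b) Every Lyndon prefix of an increasing word is increasing.

\noindent
(c) If a real word $\ell\in\SL$ is a product of two Lyndon words larger than $z_{\mu(\bar\ell)}$, then both are decreasing.
\end{corollary}

\begin{proof}
(a) Lemma~\ref{lem:mu} gives $u\le z_{\mu(\bar v)}<v$.

(b) It suffices to treat $\ell^{ls}$ for an increasing word $\ell$. If $\ell^{ls}$ were imaginary, $\ell^{rs}$ would be a shorter
and larger word in the chain of $\ell$. If $\ell^{ls}$ were decreasing, $\ell^{rs}$ would be increasing, contrary to (a).

(c) By Lemma~\ref{lem:bracket} and invariance of the form, the bracketing of neither factor commutes with $\fg_{-\bar\ell}$.
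Now apply Lemma~\ref{lem:mu}(b).
\end{proof}

\subsection{Connectivity}\label{ssec:conn}
\

We now prove \cite[Conjecture~4.27]{ET2}. The first paragraph of the proof is the reduction of
\cite[Proposition~4.28]{ET2}.

\begin{theorem}\label{thm:conn}
We have $\pi(i)<i$ for all $i>1$. Equivalently, the nodes $1,\dots,i$ form a connected subdiagram for every $i$.
\end{theorem}

\begin{proof}
If $\pi(i)=i$, then by (R1) the only increasing root $a$ with $m(a)=z_i$ is $\beta_i$. So $z_i$ has only one factorization into
two Lyndon words. As $\pi(1)=1$, it suffices to show that two words $z,z'\in\{z_1,\dots,z_n\}$ with this property coincide.

Let $X$ be a prefix-free set of Lyndon words such that $z,z'\in X^*$ have the same multiset of $X$-letters; initially $X=\wI$.
If this multiset has one element, then $z=z'$. Otherwise, discard the elements of $X$ that do not occur, and let $g$ be the
smallest remaining one. Both words begin with $g$ and neither ends with it. So they are words, with fewer letters, over the
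prefix-free set of Lyndon words
\[
  X'=\{g^kx \,:\, k\ge0,\ x\in X\setminus\{g\}\}.
\]
By induction, it is enough to show that they have the same multiset of $X'$-letters.

To each occurrence of an $X$-letter $x\ne g$ attach the standard words among $gx,g^2x,\dots$. This gives a multiset $T$ which is
the same for $z$ and $z'$. Say that $g^kx\in T$ is \emph{used} by $z$ if its occurrence of $x$ is preceded in $z$ by $k$ letters
$g$. The used elements are as many as the letters $g$, and they determine the multiset of $X'$-letters. So it suffices to show
that $z$, and likewise $z'$, uses the largest elements of $T$.

Suppose that an unused element exceeds a used one. Every used element is at least the first $X'$-letter of $z$. Hence $z$ has an
$X'$-letter $B$ such that $gB$ is standard and exceeds that first letter. Let $A$ be the last $X'$-letter before $B$ with $A<gB$;
it exists since $B>gB$. Then $A=gA'$ with $A'\in X'$. Let $\ell=AwB$ be the subword of $z$ from $A$ to $B$. Its first
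$X'$-letter is strictly the smallest, so $\ell$ and $Aw$ lie in $\SL$. Now
\[
  \deg\ell=\deg A'+\deg w+\deg(gB).
\]
The words $A'$, $gB$ and the $X'$-letters of $w$ are standard elements of $X'$ larger than $A$, hence larger than $\ell$.
If $|\ell|<|\delta|$, this contradicts Lemma~\ref{lem:sum}. Therefore $z=(Aw)B$, and by assumption this is the costandard
factorization. Then $B<A'wB$ by (L2), so $B\le A'$ and $gB\le A$, contrary to the choice of $A$.
\end{proof}

The Dynkin diagram is a tree, so for $i>1$ the node $\pi(i)$ is the only neighbor of $i$ among $1,\dots,i-1$.


\section{Periodicity of Decreasing Chains}\label{sec:dec}

In this section, we fix a decreasing root $a$ and put $i=\mu(a)$, $z=z_i$, $s=s_a$.

\subsection{Preliminaries}
\

Let $X_0$ be the set of words $fe$, where $fe_0$ is a prefix of $z$ and $e_0<e$ are letters. These words are Lyndon by (L4), and
all their nonempty suffixes are $\gg z$. The set $X_0\cup\{z\}$ is prefix-free, and therefore so is our alphabet
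\[
  X=\{z^px \,:\, p\ge0,\ x\in X_0\}.
\]
A Lyndon word $\ell>z$ lies in $X^*$, since each of its nonempty suffixes exceeds $z$ and so begins with an element of $X_0$
or, properly, with $z$. The \textbf{exponent} of a word in $X^*$ is the number of copies of $z$ at its beginning. A larger exponent
means a smaller word.

Let $D$ be the set of decreasing words $\ell>z$ with $\mu(\bar\ell)\ge i$. For $\ell\in D$, let $s(\ell)\ge0$ be the sum of the
coefficients of $-\bar\ell$ at the nodes $d$ with $\pi(d)=i$. By Lemma~\ref{lem:mu}(a), $D$ contains the whole chain of every
decreasing root $b$ with $\mu(b)=i$, and $s(\ell)=s_b$ on that chain. If $\SL(\alpha)\in D$, write $p(\alpha)$ for its exponent.
For such roots, Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:max}
  p(\gamma_1+\dots+\gamma_N)\le\max_r p(\gamma_r).
\end{equation}

\begin{lemma}\label{lem:letters}
The $X$-letters of a word in $D$ lie in $D$. If $z^px\in D$ with $x\in X_0$, then $x\in D$ and:
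\begin{enumerate}[leftmargin=0.8cm]
\item if $s(x)=0$, then $p=0$;
\item if $s(x)=1$, then $z^qx$ is admissible, and so $p(\deg x+q\delta)\le q$, for all $q\ge0$;
\item if $s(x)\ge2$, then $p(\deg x+\delta)=0$, and so $p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell\in D$ has more than one letter, then $\ell^{ls}$ begins with the first of them, so $z<\ell^{ls}<\ell^{rs}$. Both
factors lie in $X^*$ and are decreasing by Corollary~\ref{cor:factors}(c). Their supports thus lie in $\supp\bar\ell$, so they
belong to $D$, and the first claim follows by induction. Next, $x\in D$ because $x>z$ is a word in the chain of $z^px$.

(1) Here $M(\bar x)<z$ by~\eqref{eq:mM}, so $zx$ is not standard by Lemma~\ref{lem:bracket}.

(2) Here $M(\bar x)=z$ by Lemma~\ref{lem:mu}(a), so $\SL(\alpha+\delta)\ge z\,\SL(\alpha)$ along the chain of $x$.

(3) By (R3), $\bar x=b_1+b_2$ for decreasing roots with $\mu(b_1)=\mu(b_2)=i$. The words $\SL(b_r^\circ)\in D$ are shorter
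than $z$, so they have exponent $0$. As $|x|\le|\delta|$, the sum $b_1^\circ+b_2^\circ$ is $\deg x$ or $\deg x+\delta$. In the first
case, $\SL(b_r^\circ)>z>x^{ls}$ would give $\SL(b_r^\circ)>x$ for $r=1,2$ by Lemma~\ref{lem:words}(a), contrary
to~\eqref{eq:convex}. So the second case holds, and~\eqref{eq:max} applies.
\end{proof}

\subsection{$u$-function}
\

The letters of a word in the chain of $a$ are decreasing, so their number is at most the sum of the coefficients of $-a$. Hence
only finitely many of these words have exponent~$0$, and the first word is among them. Let $u(a)$ be the highest root in the chain
of $a$ whose word does not begin with $z$, and put
\[
  \ell_k=\SL(u(a)+k\delta).
\]

\begin{proposition}\label{prop:exponents}
Let $k\ge1$. Exactly $s$ of the $X$-letters $x$ of $\ell_k$, including the first, have $s(x)=1$, and the others have $s(x)=0$.
The exponents $p_1,\dots,p_s$ of the former satisfy
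\[
  \lfloor k/s\rfloor\le p_r\le\lceil k/s\rceil=p_1.
\]
\end{proposition}

\begin{proof}
Let $p\ge1$ be the exponent of $\ell_k$. As $\ell_k$ is Lyndon, no letter has a larger exponent. We claim that every letter $B$
with $s(B)\ge1$ satisfies $p(\deg B+\delta)\ge p$.

If not, then $B$ has exponent less than $p$, because its chain decreases. Let $z^px$ be the last letter of exponent $p$ before $B$,
and let $z^pxwB$ be the subword from that letter to $B$. Its first letter is strictly the smallest, so it is a word of $D$, of
exponent $p$. But its degree is
\[
  \deg(z^{p-1}x)+\deg w+(\deg B+\delta),
\]
and all letters of $w$ have exponent less than $p$. This contradicts~\eqref{eq:max}.

By the claim and Lemma~\ref{lem:letters}, all letters have $s(x)\le1$. So exactly $s$ of them have $s(x)=1$, and
$p-1\le p_r\le p=p_1$.

Remove the powers of $z$ from all letters of $\ell_k$. By~\eqref{eq:max}, the remaining degree has exponent $0$, so that
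\begin{equation}\label{eq:count}
  k\le p_1+\dots+p_s\le ps.
\end{equation}
The letters of $\ell_0$ also have $s(x)\le1$, since otherwise Lemma~\ref{lem:letters}(3) and~\eqref{eq:max} would give
$p(u(a)+\delta)=0$. Add $(p-1)\delta$ to the degree of each of its $s$ letters with $s(x)=1$. By Lemma~\ref{lem:letters}(2)
and~\eqref{eq:max}, the exponent of $\ell_{(p-1)s}$ is less than $p$. Hence $k>(p-1)s$, and so $p=\lceil k/s\rceil$. Finally, if $s$
divides $k$, then~\eqref{eq:count} forces $p_r=p$ for all $r$.
\end{proof}

\subsection{Periodicity}
\

The case $s\le k<2s$ of the next statement is \cite[Theorem~5.24]{ET2}.

\begin{theorem}\label{thm:dec}
Let $a$ be decreasing, $z=z_{\mu(a)}$, $s=s_a$, and $\ell_k=\SL(u(a)+k\delta)$. Fix $k\ge s$.
\begin{enumerate}[leftmargin=0.8cm]
\item
There are integers $p_r$ with $\lfloor k/s\rfloor\le p_r\le\lceil k/s\rceil=p_1$ and nonempty words $w_r$ such that
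\[
  \ell_{k+qs}=z^{p_1+q}w_1\,z^{p_2+q}w_2\cdots z^{p_s+q}w_s\qquad\text{for all } q\ge0.
\]
No $w_r$ contains $z$ as a subword, and all nonempty suffixes of $w_r$ exceed $z$.
\item
Let $\beta=\deg\ell_k^{ls}$ and $q\ge0$. If $\beta$ is imaginary, then $\ell_{k+qs}^{ls}=z$. If $\beta$ is real, then
$\bar\beta$ is decreasing and $\deg\ell_{k+qs}^{ls}=\beta+qs_{\bar\beta}\,\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define a strictly increasing map $\sigma\colon X\to X$ by $\sigma(x)=x$ and $\sigma(z^px)=z^{p+1}x$ for $x\in X_0$ and $p\ge1$.
By Proposition~\ref{prop:exponents}, the letters of positive exponent in $\ell_k$ and in $\ell_{k+s}$ are exactly the $s$ letters
with $s(x)=1$, and in $\ell_{k+s}$ their exponents are at least $2$. By Lemmas~\ref{lem:letters}(2) and~\ref{lem:subst}, the words
$\sigma(\ell_k)$ and $\sigma^{-1}(\ell_{k+s})$ are admissible:
\[
  \sigma(\ell_k)\le\ell_{k+s},\qquad \sigma^{-1}(\ell_{k+s})\le\ell_k.
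\]
Hence $\ell_{k+s}=\sigma(\ell_k)$. This proves (1), the $w_r$ being products of elements of $X_0$.

If $\ell_k$ is a single letter, its proper prefixes are prefixes of a power of $z$. Those longer than $z$ are not Lyndon, so
$\ell_k^{ls}=z$, and likewise $\ell_{k+qs}^{ls}=z$. Otherwise, by the proof of Lemma~\ref{lem:letters}, $\ell_k^{ls}$ lies in $D$ and is
the longest proper Lyndon prefix of $\ell_k$ over $X$. The same holds for $\ell_{k+qs}=\sigma^q(\ell_k)$, so
$\ell_{k+qs}^{ls}=\sigma^q(\ell_k^{ls})$. The word $\ell_k^{ls}$ has $s(\ell_k^{ls})\ge1$ letters of positive exponent. So
$\mu(\bar\beta)=i$ and this number is $s_{\bar\beta}$, which proves (2).
\end{proof}

\subsection{Periodicity bounds}\label{ssec:dec-bounds}
\

To see that the bounds are attained, we use orders in which $0$ is the smallest letter. Words without the letter $0$ then exceed
$z_1$, so the usual positive roots are the decreasing ones. Thus $\beta_d=-\alpha_{\kappa(d)}$ for a bijection
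$\kappa\colon\{1,\dots,n\}\to I$. As $0$ occurs once in $z_d$, all nonempty prefixes of $z_d$ are Lyndon. So $z_d^{rs}$ is a single
letter, which is $\kappa(d)$ by~\eqref{eq:mM}. Since $z_1$ has only one factorization into two Lyndon words, $\kappa(1)=z_1^r$, and by
(L2) this is the second smallest letter.

\begin{corollary}\label{cor:dec-bound}
As the order on $\wI$ and the decreasing root $a$ vary, the period $s_a$ takes exactly the values from $1$ to the following bound:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$A_1$ & $A_2$ & $A_{\ge3},B_2$ & $B_3,C_3,D_4,G_2$ & $B_{\ge4},C_{\ge4},D_{\ge5}$ & $E_6,F_4$ & $E_7$ & $E_8$\\
\hline
$1$ & $2$ & $3$ & $5$ & $6$ & $9$ & $12$ & $18$\\
\hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
The table lists the maximum, over $e\in I$, of the sum of the coefficients of the highest root at $e$ and its neighbors. This bounds
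$s_a$ by definition. For a maximizing $e$ and an order $0<e<\cdots$, it equals $s_\theta$. Passing from $\alpha_e$ to $\theta$
through roots, one simple root at a time, gives all smaller values.
\end{proof}


\section{Periodicity of Increasing Chains}\label{sec:inc}

In this section, we fix a node $i$ and put $z=z_{\pi(i)}=M(\beta_i)$. Let $\Omega$ be the set of increasing words $\ell$ with
$m(\bar\ell)=z_i$. They are all smaller than $z_i$, and $u_0:=z_i^{ls}$ is one of them.

\subsection{Preliminaries}
\

We first find the common prefix of the long words of $\Omega$. The three results of this subsection correspond to
\cite[Lemmas~6.7 and~6.9, Proposition~6.17]{ET2}.

\begin{lemma}\label{lem:prefix}
Every increasing word $\ell$ that begins with $u_0$ lies in $\Omega$.
\end{lemma}

\begin{proof}
Let $\ell\ne u_0$. By Corollary~\ref{cor:factors}(b) and induction, $u=\ell^{ls}$ lies in $\Omega$. By~\eqref{eq:interlace}, we have
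$\bar\ell\in\CS_i$. Suppose that $i\notin\supp\bar\ell$. Then $b=\bar u-\bar\ell=-\ol{\ell^{rs}}$ is an increasing root with
$\SL(b^\circ)\in\Omega$, and Lemma~\ref{lem:words}(a) gives $\SL(b^\circ)\le u_0\le u$.

The real root $\rho=\deg u-b^\circ$ has finite part $\bar\ell$. If it were negative, then Corollary~\ref{cor:factors}(a)
and~\eqref{eq:convex}, applied to $b^\circ=\deg u+(-\rho)$, would give $\SL(b^\circ)>u$. So $\rho$ is positive, and
$\SL(\rho)>u$ by~\eqref{eq:convex}. Being shorter than $u$, the word $\SL(\rho)$ exceeds $\ell$. But it precedes $\ell$ in an
increasing chain, a contradiction.
\end{proof}

For $u\in\Omega$, let $V(u)$ be the set of $v\in\SL$ such that $[\br[u],\br[v]]\ne0$ and $\deg(uv)$ is the degree of a word of
$\Omega$. Following~\cite{ET2}, put $u_{r+1}=u_r\cdot\max V(u_r)$.

\begin{lemma}\label{lem:greedy}
(a) For $u\in\Omega$, the maximum of $V(u)$ exists and exceeds $u$. It equals $z$ if $\bar u=\beta_i$, and it is decreasing otherwise.

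\noindent
(b) Each $u_r$ lies in $\Omega$, and every $\ell\in\Omega$ with $\ell\ge u_r$ begins with $u_r$.
\end{lemma}

\begin{proof}
(a) Let $\mu=\mu(\bar u)$, so that $z_\mu\ge z_i>u$. By Lemma~\ref{lem:mu}(b), the increasing and imaginary words of $V(u)$ are at most
$z_\mu$. If $\bar u=\beta_i$, then $z_\mu=z$ lies in $V(u)$, and no decreasing word does because $\beta_i$ is simple.

If $\bar u\ne\beta_i$, then $\pi(i)<i$ lies in $\supp\bar u$, by (R1) and Theorem~\ref{thm:conn}. As $\pi(\pi(i))\le\pi(i)$, we have
$\mu=\pi(d)$ for some node $d\ne i$ of $\supp\bar u$. By (R3) with $K=\{i,d\}$, we can write $\bar u=b_1+b_2$ with $b_1,b_2$ increasing,
$i\in\supp b_1$ and $d\in\supp b_2$. The chain of $-b_2$ lies in $V(u)$, and above $z_\mu$ by Lemma~\ref{lem:mu}(a). So the maximum is
attained at the start of one of the finitely many decreasing chains.

(b) For $r=0$, use $u_0\le\ell<z_i$. Assume the claim for $u=u_r$, let $v=\max V(u)$, and let $\ell\in\Omega$ satisfy $\ell\ge uv$.
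Then $\ell=uw$ with $w\ge v$, and by (L3) the first canonical factor $v_1$ of $w$ is at least $v$. By Lemma~\ref{lem:words}(b),
Corollary~\ref{cor:factors}(b) and Lemma~\ref{lem:prefix}, we have $uv_1\in\Omega$. So $v_1\in V(u)$ by Lemma~\ref{lem:bracket}, whence
$v_1=v$ and $\ell$ begins with $uv$. By Lemma~\ref{lem:bracket} this applies to $\ell=\SL(\deg(uv))$, which shows that $uv\in\Omega$.
\end{proof}

Adding a decreasing root lowers the sum of the coefficients. So some $u_r$ has finite part $\beta_i$, and we define $y=y_i$ to be the
first such word. The subsequent words $u_r$ are $yz,yz^2,\dots$, so that
\begin{equation}\label{eq:simple-chain}
  \SL(\deg y+p\delta)=yz^p\qquad\text{for all } p\ge0.
\end{equation}

\begin{proposition}\label{prop:structure}
Every $\ell\in\Omega$ with $\ell\ge y$ has the form $\ell=yz^pv_1\cdots v_N$, where $p,N\ge0$ and the $v_r$ are increasing words with
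$z>v_1\ge\dots\ge v_N$. If $\ell\ne y$, then $\ell^r$ is the last factor in this expression.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:greedy}(b), $\ell$ begins with $y$. Take $p$ maximal, and let $v_1\cdots v_N$ be the canonical factorization of the
rest. As in the previous proof, the prefixes $f_r=yz^pv_1\cdots v_r$ lie in $\Omega$, and $v_1\in V(yz^p)$. Thus $v_1<z$. Suppose that
$v_r$ is the first factor that is not increasing.

If $v_r$ is decreasing, take $d\in\supp\bar v_r$. Lemma~\ref{lem:mu}(a) gives $v_r>z_{\pi(d)}\ge z_d$, so $d\ne i$. Since
$\beta_i+\bar v_1+\dots+\bar v_r$ is increasing, $d\in\supp\bar v_q$ for some $q<r$. Then $v_q<m(\bar v_q)\le z_d<v_r$, which is impossible.

If $v_r$ is imaginary, we argue as in~\cite{ET2}. We have $r>1$ by~\eqref{eq:simple-chain}. The word $v=\SL(\deg(v_{r-1}v_r))$ exceeds
$v_{r-1}$ by monotonicity, and hence exceeds $v_{r-1}v_r$ by (L3). As $f_{r-2}<v_{r-1}<v$, the word $f_{r-2}v$ is admissible
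by~\eqref{eq:adm}. Yet it exceeds $f_r$, which is impossible.

For the last claim, it suffices by (L2) to show that all nonempty proper suffixes of $y$ are at least $z$. Otherwise $y^r<z$, and the
subword $y^rz$ of $yz$ lies in $\SL$. Then $y^r$ is real by Lemma~\ref{lem:bracket}, and increasing because $y^r<y^rz$. The word $y^l$ is
increasing too, by Corollary~\ref{cor:factors}(b). This contradicts the simplicity of $\bar y=\beta_i$.
\end{proof}

\subsection{Blocks}
\

In this subsection, let $i>1$. Let $W$ be the set of words, including the empty one, all of whose nonempty suffixes are $\gg y$. It is
closed under concatenation. By Lemma~\ref{lem:prefix}, an increasing word outside $\Omega$ that exceeds $y$ is $\gg y$, and so lies in $W$.
By Theorem~\ref{thm:conn} and~\eqref{eq:interlace}, this applies to $z^{ls}$. Hence $z\gg y$ and $z\in W$.

Our alphabet is the set of \textbf{blocks} $yw$ with $w\in W$. Blocks are Lyndon, as their nonempty proper suffixes are $\gg y$. They form
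an ordered code, because if a block is a proper prefix of another, then the remainder is $\gg y$. Since $z\in W$, the formula
$\sigma(yw)=yzw$ defines a strictly increasing map from blocks to blocks.

\begin{lemma}\label{lem:blocks}
Every $\ell\in\Omega$ with $\ell\ge y$ is a product of $c_{\bar\ell}$ blocks. Each of them lies in $\Omega$ and has the form $yz^pw$,
where $w\in W$, $w<z$, and $yz^qw$ is admissible for all $q\ge0$. If $c_{\bar\ell}>1$, then $\ell^l$ and $\ell^r$ are products of blocks.
\end{lemma}

\begin{proof}
Write $\ell=yz^pv_1\cdots v_N$ as in Proposition~\ref{prop:structure}. Each $v_r$ exceeds $y$ and has $\bar v_r\in\CS_i$. So either
$i\notin\supp\bar v_r$ and $v_r\in W$, or $v_r\in\Omega$ and $v_r$ begins with $y$. The factors of the first kind are the larger ones,
say $v_1,\dots,v_h$. Put $w=v_1\cdots v_h$. Then $w<z$ by (L3), and $yz^pw$ is a block in $\Omega$ with coefficient $1$ at the node $i$.
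The word $yz^qw$ is admissible by~\eqref{eq:simple-chain} and $h$ applications of~\eqref{eq:adm}. Now apply induction to
$v_{h+1},\dots,v_N$. If $c_{\bar\ell}>1$, then $h<N$, and $\ell^r=v_N$ gives the last claim.
\end{proof}

\subsection{Periodicity}
\

Let $a$ be increasing with $m(a)=z_i$. The chain of each of $\beta_1,\dots,\beta_i$ contains a word $\ge y$, by~\eqref{eq:eventually}
and~\eqref{eq:simple-chain}. By Lemma~\ref{lem:sum}, so does the chain of $a$. Let $l(a)$ be the lowest root of this chain with
$\SL(l(a))\ge y$. The next statement is \cite[Theorem~6.32]{ET2}.

\begin{theorem}\label{thm:inc}
Let $a$ be increasing with $m(a)=z_i$, and let $y=y_i$, $z=M(\bar y)$, $c=c_a$, and $\ell_k=\SL(l(a)+k\delta)$.
\begin{enumerate}[leftmargin=0.8cm]
\item
For $0\le k<c$, there are $p_2,\dots,p_c\in\{0,1\}$ and words $w_r$ such that
\[
  \ell_{k+qc}=yz^{q}w_1\,yz^{p_2+q}w_2\cdots yz^{p_c+q}w_c\qquad\text{for all } q\ge0.
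\]
Each $w_r$ is possibly empty, is smaller than $z$, and does not contain $y$ as a subword.
\item
If $a=\beta_i$, then $\ell_k=\ell_{k-1}z$ is the costandard factorization for all $k\ge1$. Otherwise, for $k,q\ge0$ and
$\beta=\deg\ell_k^l$, the root $\bar\beta$ is increasing and $\deg\ell_{k+qc}^l=\beta+qc_{\bar\beta}\,\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $a=\beta_i$, both parts follow from~\eqref{eq:simple-chain} and Proposition~\ref{prop:structure}. Let $a\ne\beta_i$, so that $i>1$.

By Lemmas~\ref{lem:blocks} and~\ref{lem:subst}, $\sigma(\ell_k)$ is admissible for every $k\ge0$. Thus
\[
  \ell_{k+c}\ge\sigma(\ell_k)\ge yz.
\]
Conversely, let $\ell_k\ge yz$. As $\ell_k$ is Lyndon and $yz$ is a block, all blocks $yz^pw$ of $\ell_k$ are at least $yz$, so they have
$p\ge1$. By the same lemmas, $\sigma^{-1}(\ell_k)$ is admissible. It begins with $y$, so
\[
  k\ge c\qquad\text{and}\qquad\sigma^{-1}(\ell_k)\le\ell_{k-c}.
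\]
Together, these show that $\ell_{k+c}=\sigma(\ell_k)$ for all $k\ge0$, and that $\ell_k<yz$ for $k<c$.

Let $k<c$, and let $B_r=yz^{p_r}w_r$ be the blocks of $\ell_k$, so that $p_1=0$. Suppose that some $p_r\ge2$, and let $h<r$ be the last
index before $r$ with $p_h=0$. The first block of $\ell=B_h\cdots B_r$ is strictly the smallest, so $\ell\in\SL$, and $\ell<yz$. But
$\deg\ell$ is the sum of the degrees of the admissible words
\[
  \sigma(B_h),\ B_{h+1},\ \dots,\ B_{r-1},\ \sigma^{-1}(B_r),
\]
all of which are at least $yz$. This contradicts Lemma~\ref{lem:sum} and proves (1).

For (2), Proposition~\ref{prop:structure} shows that $\ell_k^l$ lies in $\Omega$ and begins with $y$. So it is a product of
$c_{\bar\beta}$ blocks, and it suffices to check that $\sigma(\ell_k)^l=\sigma(\ell_k^l)$. If $c=1$, then $\sigma$ only raises $p$ in
Proposition~\ref{prop:structure}, and the last factor $v_N$ is unchanged. If $c>1$, then by Lemma~\ref{lem:blocks} the costandard
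factorizations of $\ell_k$ and $\sigma(\ell_k)$ are those over the alphabet of blocks, and the strictly increasing map $\sigma$ preserves them.
\end{proof}

\subsection{Periodicity bounds}
\

We finish with the counterpart of Corollary~\ref{cor:dec-bound}.

\begin{corollary}\label{cor:inc-bound}
As the order on $\wI$ and the increasing root $a$ vary, the period $c_a$ takes exactly the values from $1$ to the following bound:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$A_n,D_n$ & $B_n,C_n,E_6,E_7,F_4$ & $E_8,G_2$\\
\hline
$1$ & $2$ & $3$\\
\hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:conn}, the node $i=\max\supp a$ is a leaf of the connected subdiagram $\{1,\dots,i\}$. The table lists the largest
coefficient of a leaf in the highest root of a connected subdiagram, so it bounds $c_a$.

Now let $0$ be the smallest letter, as in Subsection~\ref{ssec:dec-bounds}. Passing from $\beta_n$ to $-\theta$ one simple root at a time
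gives all periods up to the coefficient of $\alpha_{\kappa(n)}$ in $\theta$. So we need $\kappa(n)$ to be a leaf with the largest
coefficient. In types $A$ and $D$ there is nothing to prove. In types $B,C,F,G$, take the other leaf as the second smallest letter
$\kappa(1)$.

In type $E$, let $e_1,e_2,e_3$ be the leaves, listed by decreasing length of their arms, and take an order $0<e_1<e_2<\cdots$. Then
$\kappa(n)$ is $e_2$ or $e_3$, and we must exclude $e_2$. Let $f$ be the longest prefix of $z_1$ for which the root $\gamma=\delta-\deg f$
involves every letter of $I$. The next letter $e$ of $z_1$ occurs once in $\gamma$.

For $e'\in I\setminus\{e\}$, Lemma~\ref{lem:sum} gives $\SL(\delta-\alpha_{e'})\ge fe$. The word $\SL(\delta-\alpha_e)<z_1$ has too few
letters $e$ to begin with $fe$, so it is smaller than $fe$. As $\SL(\delta-\alpha_{\kappa(d)})=z_d^{ls}$ decreases with $d$, we get
$e=\kappa(n)$. Moreover, $(\gamma,\alpha_{e'})\le0$ for $e'>e$, since otherwise $fe'>z_1$ would be admissible with an increasing finite part.

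Suppose that $e=e_2$. Then $e_1$ also occurs once in $\gamma$: it occurs more than once only in the highest root of $E_8$, which contains
$e_2$ twice. Normalizing the form, we get $2=(\gamma,\gamma)\le(\gamma,\alpha_{e_1})+(\gamma,\alpha_{e_2})\le2$. Equality makes $\gamma$ a
dominant root that pairs nontrivially with two simple roots. But the only dominant root is $\theta$, which pairs nontrivially with just one.
\end{proof}


\begin{thebibliography}{KKMT}

\bibitem[A]{A}
I.~Angiono,
{\em A presentation by generators and relations of Nichols algebras of diagonal type and convex orders on root systems},
J.\ Eur.\ Math.\ Soc.\ {\bf 17} (2015), no.~10, 2643--2671.

\bibitem[AT]{AT}
Y.~Avdieiev, A.~Tsymbaliuk,
{\em Affine standard Lyndon words: A-type},
Int.\ Math.\ Res.\ Not.\ IMRN (2024), no.~21, 13488--13524.

\bibitem[B]{B}
N.~Bourbaki,
{\em Lie groups and Lie algebras, Chapters 4--6},
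Springer, Berlin (2002).

\bibitem[D]{D}
J.-P.~Duval,
{\em Factorizing words over an ordered alphabet},
J.\ Algorithms {\bf 4} (1983), no.~4, 363--381.

\bibitem[ET1]{ET1}
C.~Elkins, A.~Tsymbaliuk,
{\em Affine standard Lyndon words},
preprint, arXiv:2505.15432.

\bibitem[ET2]{ET2}
C.~Elkins, A.~Tsymbaliuk,
{\em Chains of affine standard Lyndon words},
preprint, arXiv:2605.15027.

\bibitem[KKMT]{KKMT}
S.~Khomych, N.~Korniichuk, K.~Molokanov, A.~Tsymbaliuk,
{\em Standard Lyndon loop words: weighted orders},
Int.\ Math.\ Res.\ Not.\ IMRN (2025), no.~5, rnaf030.

\bibitem[LR]{LR}
P.~Lalonde, A.~Ram,
{\em Standard Lyndon bases of Lie algebras and enveloping algebras},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 347} (1995), no.~5, 1821--1830.

\bibitem[Le]{L}
B.~Leclerc,
{\em Dual canonical bases, quantum shuffles and $q$-characters},
Math.\ Z.\ {\bf 246} (2004), no.~4, 691--732.

\bibitem[Lo]{Lo}
M.~Lothaire,
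{\em Combinatorics on words},
Cambridge University Press, Cambridge (1997).

\bibitem[M]{M}
G.~Melan\c{c}on,
{\em Combinatorics of Hall trees and Hall words},
J.\ Combin.\ Theory Ser.~A {\bf 59} (1992), no.~2, 285--308.

\bibitem[NT]{NT}
A.~Negu\c{t}, A.~Tsymbaliuk,
{\em Quantum loop groups and shuffle algebras via Lyndon words},
Adv.\ Math.\ {\bf 439} (2024), Paper No.~109482.

\bibitem[Re]{Re}
C.~Reutenauer,
{\em Free Lie algebras},
Oxford University Press, New York (1993).

\bibitem[Ro]{R}
M.~Rosso,
{\em Lyndon bases and the multiplicative formula for $R$-matrices},
unpublished preprint (2002).

\end{thebibliography}

\end{document}
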